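# A short proof of the Gaussian limit theorem for optimal FIND

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sulzbach, Neininger and Drmota proved a Gaussian functional limit theorem for the cost of FIND when the pivot is the median of a sample of size $\sim cn^\alpha$, $0<\alpha\le 1/2$. We give a short direct proof. The centred cost telescopes into a sum of local terms along the search path, and this sum converges by dominated convergence. The proof works for all $\alpha<2/3$. It also gives the limit of the worst-case cost, with all moments, and all finite-dimensional limits for the version that stops at the pivot.

## 1. The theorem

Fix $c,\alpha>0$ and odd integers $1\le k(m)\le m$ with $k(m)\sim cm^\alpha$. On a list of $m\ge2$ distinct keys, FIND draws a uniform subset of $k(m)$ keys and finds its median, the *pivot*, using $T_m$ comparisons. It then compares the other $m-k(m)$ keys with the pivot. Let $I_m$ be the rank of the pivot in the list.

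- The *2-version* splits the list into its $I_m$ smallest and $m-I_m$ largest keys, and continues in the part containing the sought key.
- The *3-version* stops if the pivot is the sought key. Otherwise it continues among the $I_m-1$ smallest or the $m-I_m$ largest keys.

Lists of size at most one cost nothing. As in [1], $T_m$ and $I_m$ are independent, each split uses fresh randomness, the same splits serve all ranks, and
$$\|T_m\|_p\le C_p\,k(m)\qquad(m\ge2,\ 1\le p<\infty).\tag{1}$$

Let $X_n(\ell)$ be the number of comparisons used to select rank $\ell$ from $n$ keys. Put
$$a_n=\frac{n^{1-\alpha/2}}{\sqrt c},\qquad \ell_n(t)=\min(\lfloor nt\rfloor+1,n),\qquad Y_n(t)=\frac{X_n(\ell_n(t))-2n}{a_n}\quad(0\le t\le1).$$
We use binary expansions that do not end in all ones, except for $1=0.11\ldots$. Let $j(s,t)\in\{0,1,\dots,\infty\}$ be the length of the longest common prefix of the expansions of $s$ and $t$. Put $\kappa=2^{\alpha-2}$.

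The space $D[0,1]$ of càdlàg functions carries the Skorokhod metric
$$d(f,g)=\inf_\lambda\max\big(\|\lambda-\mathrm{id}\|_\infty,\ \|f\circ\lambda-g\|_\infty\big),$$
where $\lambda$ ranges over the increasing bijections of $[0,1]$.

**Theorem 1.** *Let $0<\alpha<2/3$. For the 2-version, $Y_n$ converges in distribution in $(D[0,1],d)$ to a centred Gaussian process $Z$ with*
$$\mathbb E[Z(s)Z(t)]=\frac{1-2\kappa^{j(s,t)}+\kappa^{j(s,t)+1}}{1-\kappa}.\tag{2}$$

### Previous work

Grübel and Rösler [2] proved a functional limit theorem for FIND with uniform pivots. Grübel [3] showed that growing samples make the worst-case cost asymptotic to $2n$.

For $\alpha\le1/2$, Theorem 1 is the main theorem of Sulzbach, Neininger and Drmota [1, Theorem 1.1]. Theirs is the only proof I know of, and it uses the contraction method. It constructs $Z$ by iterating an operator and places two further recursively defined processes between $Y_n$ and $Z$. It then solves two recursive $L^2$ inequalities, each by a boundedness induction and a limsup argument, and finally aligns the jumps. Later Gaussian-type limit theorems for related selection problems use contraction [4], or truncation together with a tightness criterion [5].

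### What is new

The new step is to centre the cost locally, by the exact identity (6) below. It expresses $Y_n$ as a series whose terms converge one by one to those of a series for $Z$. One geometric bound dominates both series. This removes the auxiliary processes, both contraction arguments and the recursive construction of $Z$. No tightness criterion or representation theorem takes their place.

Beyond basic facts about convergence of random variables, we use only the central limit theorem for binomials and Hoeffding's inequality [6]: each tail of $\mathrm{Bin}(r,x)-rx$ beyond distance $y\ge 0$ has probability at most $e^{-2y^2/r}$.

Several ingredients come from [1]: the binomial description of $I_m$, the series for $Z$, the idea of coupling the splits to a tree of Gaussians, and the piecewise linear time change. Bounding a maximum over one level of a tree by a power sum is a standard device, used for FIND in [2]. No result of these papers is assumed.

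Section 2 is the whole proof of Theorem 1. Section 3 derives the two companion theorems of [1], one of which needs a correction at dyadic points.

## 2. Proof of Theorem 1

Constants $C$ may depend on $p$ and on the model, but not on list sizes or on positions in the tree. We write $\Phi$ for the standard normal distribution function.

### Step 1. One pivot

**Lemma 2.** *The variables $(2I_m-m)/a_m$ are bounded in every $L^p$ and converge in distribution to a standard normal variable.*

*Proof.* Take the keys independent and uniform on $[0,1]$. Write $k=k(m)$ and let $M$ be the value of the pivot. Then $I_m=(k+1)/2+B$, where $B$ is $\mathrm{Bin}(m-k,M)$ given $M$. Hence
$$2I_m-m=(m-k)(2M-1)+2\big(B-(m-k)M\big)+1.$$
By Hoeffding's inequality, the last two terms have $L^p$ norm $O(\sqrt m)=o(a_m)$. Since $(m-k)/\sqrt k\sim a_m$, it remains to treat the symmetric variable $\sqrt k\,(2M-1)$. For $|y|\le\sqrt k$,
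$$\mathbb P\big(\sqrt k\,(2M-1)\le y\big)=\mathbb P\Big(\mathrm{Bin}\big(k,\tfrac12+\tfrac{y}{2\sqrt k}\big)>\tfrac k2\Big).$$
This tends to $\Phi(y)$ by the central limit theorem. For $y<0$ it is at most $e^{-y^2/2}$ by Hoeffding's inequality. ∎

Let $q_m(x)=\min\{i:\mathbb P(I_m\le i)\ge\Phi(x)\}$. If $N$ is standard normal, then $q_m(N)$ has the law of $I_m$. As $\Phi$ is continuous and strictly increasing, Lemma 2 gives convergence of quantiles:
$$\frac{2q_m(x)-m}{a_m}\longrightarrow x\qquad\text{for every }x\in\mathbb R.\tag{3}$$

### Step 2. The cost telescopes

Index the lists by finite binary words $v$, with the empty word as root. Write $|v|$ for the length of $v$, and $v|j$ for its first $j$ letters. Take standard normal variables $N_v$ and copies $T_{v,m}$ of $T_m$, all independent.

For each $n$, run the algorithm as follows. The root list is $\{1,\dots,n\}$, and $n_v$ denotes the size of list $v$. If $n_v\ge2$, split it into a lower list $v0$ and an upper list $v1$, with pivot rank and cost
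$$J_v=q_{n_v}(N_v),\qquad W_v=n_v-k(n_v)+T_{v,n_v}.$$
If $n_v\le1$, put $W_v=0$ and let both children be empty. Since $n_v$ depends only on the variables at strict ancestors of $v$, this construction has the law of the algorithm.

For $i\in\{0,1\}$ define
$$\xi_{vi}=W_v-2n_v+2n_{vi},\qquad \zeta_{vi}=(-1)^i\kappa^{|v|/2}N_v.\tag{4}$$
If $n_v\le1$, then $\xi_{vi}=-2n_v$. Otherwise
$$\xi_{vi}=(-1)^i(2J_v-n_v)+T_{v,n_v}-k(n_v).\tag{5}$$
Along the path to any word $u$, the sizes in (4) telescope:
$$\sum_{j=0}^{|u|-1}W_{u|j}-2n=\sum_{j=1}^{|u|}\xi_{u|j}-2n_u.\tag{6}$$

### Step 3. Dominated convergence

Put
$$\Delta_n=\sum_{j\ge1}\max_{|u|=j}\Big|\frac{\xi_u}{a_n}-\zeta_u\Big|,\qquad R_h=\sum_{j>h}\max_{|u|=j}|\zeta_u|.$$

**Lemma 3.** *For every $p\ge2$, we have $\|\Delta_n\|_p\to0$ and $\|R_0\|_p<\infty$. In particular, $R_h\to0$ almost surely.*

*Proof.* **Each term converges.** We show by induction on $|v|$ that, for every outcome,
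$$\frac{n_v}{n}\to2^{-|v|},\qquad \frac{2J_v-n_v}{a_n}\to\kappa^{|v|/2}N_v.\tag{7}$$
The first limit is trivial at the root. At any $v$, it gives $a_{n_v}/a_n\to\kappa^{|v|/2}$, so the second follows from (3). Since $a_n=o(n)$, the two limits at $v$ give the first at both children.

The remaining term $T_{v,n_v}-k(n_v)$ in (5) has $L^1$ norm $O(n^\alpha)$, which is $o(a_n)$ because $\alpha<2/3$. Thus $\xi_u/a_n\to\zeta_u$ in probability for each nonempty word $u$.

**Domination.** Let $\beta=p(1-\alpha/2)>1$ and
$$\rho=\sup_{m\ge2}\ \mathbb E\big[(I_m/m)^\beta+(1-I_m/m)^\beta\big].$$
Each of these expectations is less than $1$, because $\mathbb P(0<I_m<m)>0$. By Lemma 2 they tend to $2^{1-\beta}<1$. Hence $2^{1-\beta}\le\rho<1$, and conditioning one level at a time gives
$$\mathbb E\sum_{|v|=j}n_v^\beta\le\rho^jn^\beta.\tag{8}$$

By (5), (1), Lemma 2 and $k(m)=O(a_m)$, we have $\mathbb E[\,|\xi_{vi}|^p\mid n_v]\le Cn_v^\beta$. This also holds when $n_v\le1$. Bounding maxima by sums, and using $2\kappa^{p/2}=2^{1-\beta}\le\rho$, we get
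$$\mathbb E\max_{|u|=j+1}\Big|\frac{\xi_u}{a_n}\Big|^p\le C\rho^j,\qquad \mathbb E\max_{|u|=j+1}|\zeta_u|^p\le C(2\kappa^{p/2})^j\le C\rho^j.$$

So the $j$th terms of $R_0$ and $\Delta_n$ have $L^p$ norm at most $C\rho^{j/p}$, uniformly in $n$. For fixed $j$, the $j$th term of $\Delta_n$ tends to $0$ in probability and is bounded in $L^{2p}$, so it tends to $0$ in $L^p$. Minkowski's inequality and dominated convergence for the sum over $j$ finish the proof. ∎

Summing (8) over $j$ shows that almost surely only finitely many lists are nonempty. By (6), the normalised cost of an infinite binary word $\omega$ is therefore
$$F_n(\omega):=\frac1{a_n}\Big(\sum_{j\ge0}W_{\omega|j}-2n\Big)=\sum_{j\ge1}\frac{\xi_{\omega|j}}{a_n}.$$
Put $G(\omega)=\sum_{j\ge1}\zeta_{\omega|j}$. Comparing the two series term by term gives
$$|F_n(\omega)-G(\omega')|\le\Delta_n+2R_h\qquad\text{whenever }\omega|h=\omega'|h.\tag{9}$$

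Define $Z(t)$ as the value of $G$ at the binary expansion of $t$. This is a centred Gaussian process. Since $R_h\to0$, it is a uniform limit of càdlàg step functions, and hence càdlàg. If $j(s,t)=j$, the series for $Z(s)$ and $Z(t)$ have $j$ equal terms, then a pair of opposite terms, then independent terms. Their covariance is $\sum_{i<j}\kappa^i-\kappa^j$, with $\kappa^\infty=0$, which is (2).

### Step 4. The time change

Fix $h$. By (7), for all large $n$ (depending on the outcome) the lists at depth $h$ are all nonempty, and so they partition $\{1,\dots,n\}$. The intervals
$$\{s\in[0,1]:\ell_n(s)\text{ lies in list }v\},\qquad |v|=h,$$
then partition $[0,1]$ in lexicographic order, and have lengths $n_v/n\to2^{-h}$.

Let $\lambda_n$ map the dyadic interval of points with prefix $v$ affinely onto the interval belonging to list $v$. Then $\|\lambda_n-\mathrm{id}\|_\infty\to0$. For every $t$, the first $h$ steps of the search for $\ell_n(\lambda_n(t))$ follow the binary digits of $t$. So $Y_n(\lambda_n(t))=F_n(\omega)$ for some $\omega$ beginning with those digits, and (9) gives
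$$\|Y_n\circ\lambda_n-Z\|_\infty\le\Delta_n+2R_h.$$

Thus $\limsup_n\big(d(Y_n,Z)-\Delta_n\big)\le2R_h$ almost surely, for every $h$. By Lemma 3, $d(Y_n,Z)\to0$ in probability. This proves Theorem 1. ∎

**Remark.** Under hypothesis (1) alone, the range $\alpha<2/3$ cannot be extended to its endpoint. If $\alpha=2/3$ and $T_m=2k(m)$, the same proof applies with $c^{3/2}2^{-2|v|/3}$ added to $\zeta_{vi}$. The limit is then $Z+c^{3/2}/(1-2^{-2/3})$.

## 3. The companion theorems

We keep $0<\alpha<2/3$ and the coupling of Step 2. For the 3-version, a split has $n_{v0}=J_v-1$ instead of $J_v$. This subtracts $2$ from (5) when $i=0$, and it only improves the one-step bound behind (8). Hence (6)–(9) and Lemma 3 hold for both versions.

### The worst case

For $\alpha\le1/2$, the next result is [1, Theorem 1.3].

**Theorem 4.** *For both versions, $(\max_\ell X_n(\ell)-2n)/a_n\to\sup_tZ(t)$ in distribution and with all moments.*

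*Proof.* Let $n\ge2$. Every search pays the costs on an initial part of some infinite path. Conversely, given a path, take its last list of size at least two. The search for the pivot of that list pays all the costs on the path. So the normalised maximum equals $\sup_\omega F_n(\omega)$.

Also $\sup_\omega G(\omega)=\sup_tZ(t)$, because replacing all letters after the $h$th by zeros changes $G$ by at most $2R_h$. Finally,
$$|\sup F_n-\sup G|\le\Delta_n,\qquad |\sup G|\le R_0.$$
Lemma 3 gives convergence in every $L^p$. ∎

### Finite-dimensional limits for the 3-version

Let $\mathcal D$ be the set of dyadic rationals in $(0,1)$. Define $L$ on $\mathcal D\cup\{0,1\}$ by $L(0)=L(1)=0$ and
$$L\Big(\frac{r+s}2\Big)=\frac{L(r)+L(s)+\kappa^{|v|/2}N_v}{2},$$
where $r<s$ are the endpoints of the dyadic interval with prefix $v$. The variable $N_v$ does not occur in $L(r)$ or $L(s)$, so almost surely $L$ has no zero in $\mathcal D$. Put
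$$Z^*(t)=\begin{cases}Z(t-)&\text{if }t\in\mathcal D\text{ and }L(t)>0,\\ Z(t)&\text{otherwise.}\end{cases}$$

**Theorem 5.** *For the 3-version, all finite-dimensional distributions of $Y_n$ converge to those of $Z^*$. In particular, on $[0,1]\setminus\mathcal D$ they converge to those of $Z$.*

*Proof.* It suffices to show that $Y_n(t)\to Z^*(t)$ in probability for each fixed $t$. Let $\omega$ be the binary expansion of $t$, now chosen to end in ones if $t\in\mathcal D$ and $L(t)>0$. By uniform convergence of the series, $G(\omega)=Z^*(t)$.

*The search follows $\omega$.* Let $x\in\mathcal D$ be the midpoint of the interval with prefix $v$ and endpoints $r,s$. For large $n$, let $P_n(x)$ be the rank, in the whole input, of the pivot of list $v$. Set $P_n(0)=0$ and $P_n(1)=n+1$. List $v$ consists of the ranks strictly between $P_n(r)$ and $P_n(s)$, so
$$P_n(x)=\frac{P_n(r)+P_n(s)+(2J_v-n_v-1)}2.$$
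By (7) and induction, $(P_n(x)-nx)/a_n\to L(x)$.

If $x\ne t$, then $P_n(x)-\ell_n(t)$ eventually has the sign of $x-t$. If $x=t$, it eventually has the sign of $L(t)$. So for each $h$, almost surely for all large $n$, the first $h$ steps of the search for $\ell_n(t)$ follow $\omega$. Let the search stop at list $w$. For these $n$, (6) with $u=w0$ gives
$$|Y_n(t)-Z^*(t)|\le\Delta_n+2R_h+2n_{w0}/a_n.\tag{10}$$

*Stopping early saves little.* We have $n_{w0}=0$ unless the search stops at a pivot. A given key in a list of size $m$ becomes the pivot with probability at most $k(m)/m$, since it must belong to the sample. In that event $n_{w0}\le m$. Summing over the depth of $w$, and using Jensen's inequality and (8) with $p=2$, we obtain
$$\mathbb E\,n_{w0}\le C\sum_{j\ge0}\mathbb E\max_{|v|=j}n_v^\alpha\le C\sum_{j\ge0}(\rho^jn^\beta)^{\alpha/\beta}=O(n^\alpha)=o(a_n).$$
Now let $n\to\infty$ and then $h\to\infty$ in (10). ∎

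Theorem 1.2 of [1] states finite-dimensional convergence to $Z$ without excluding $\mathcal D$, although Corollary 3.6 there does exclude it. The exclusion is necessary. Since $L(1/2)=N_\varnothing/2$, the variable $Z^*(1/2)$ is $|N_\varnothing|$ plus a centred variable. Its mean is $\sqrt{2/\pi}$, whereas $Z(1/2)$ is centred. This reflects the fact that a search for the median continues in the larger sublist.

## References

Numbering of results in [1] refers to the arXiv version.

1. H. Sulzbach, R. Neininger and M. Drmota, *A Gaussian limit process for optimal FIND algorithms*, Electron. J. Probab. **19** (2014), no. 3, 1–28. arXiv:1307.5218.
2. R. Grübel and U. Rösler, *Asymptotic distribution theory for Hoare's selection algorithm*, Adv. Appl. Probab. **28** (1996), 252–269.
3. R. Grübel, *On the median-of-$k$ version of Hoare's selection algorithm*, RAIRO Theor. Inform. Appl. **33** (1999), 177–192.
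4. K. Leckey, R. Neininger and H. Sulzbach, *Process convergence for the complexity of Radix Selection on Markov sources*, Stochastic Process. Appl. **129** (2019), 507–538. arXiv:1605.02352.
5. J. Ischebeck and R. Neininger, *On fine fluctuations of the complexity of the QuickSelect algorithm*, arXiv:2403.07685 (2024).
6. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963), 13–30.
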